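# Closed-Form Thresholds and a Three-Generation Heterotic Vacuum Unifying at the GUT Scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the complete one-loop gauge couplings of the heterotic string on the orbifold $T^6/\mathbb Z_3\times\mathbb Z_3'$ with freely acting $\mathbb Z_3'$, for arbitrary gauge shifts and discrete Wilson lines. The result is in closed form up to terms exponentially small in the volumes, and includes the $\mathcal N=1$ sectors. If SU(5) is broken only by the free action and the three tori have equal size, the Standard Model couplings meet at a model-independent scale, which we determine. We construct such a vacuum with three generations, no fractionally charged massless exotics and no anomalous U(1), and match its unification scale and coupling to their GUT values.

---

Heterotic orbifolds are among the few compactifications in which a chiral spectrum and its quantum corrections follow from one exactly solvable worldsheet theory. In practice the two are rarely available together. Vacua whose loop corrections are known analytically tend to have large unbroken gauge groups, while for vacua resembling the Standard Model these corrections are usually estimated or integrated numerically. The gap matters most for the gauge couplings, whose unification depends on one-loop effects.

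For a gauge factor at level one, the one-loop coupling in the $\overline{\rm DR}$ scheme is [1,2]

$$
\frac{16\pi^2}{g_a^2(\mu)}=\frac{16\pi^2}{g_s^2}+b_a\log\frac{\alpha M_s^2}{4\pi^2\mu^2}+\int_{\mathcal F}\frac{d^2\tau}{\tau_2}\,(\mathcal B_a-b_a)\,, \tag{1}
$$

where $\alpha=8\pi e^{1-\gamma}/3\sqrt3$ and $M_s=1/\sqrt{\alpha'}=g_sM_{\rm P}/\sqrt{32\pi}$. The function $\mathcal B_a$ is the helicity supertrace with the insertion $Q_a^2-1/(8\pi\tau_2)$. We write the Cartan generator as $Q_a=P\cdot\xi_a$, with $P$ the gauge momentum, and normalise $\xi_a^2=\frac12$ for Abelian factors as well.

With moduli of string size, the unification scale implied by (1) is about twenty times $M_{\rm GUT}\simeq2\times10^{16}$ GeV. Enlarging a fixed torus makes the thresholds grow linearly with its volume [3]. Freely acting twists remove this growth [4], and Angelantonj and Florakis [5] showed that they also lower the unification scale and are compatible with chirality. Their example, however, has gauge group ${\rm E}_6\times{\rm E}_8$ and twelve generations, so it has no separate Standard Model couplings to unify. Their unification conditions for smaller groups involve constants $d_a$ from the $\mathcal N=1$ sectors, which were left undetermined.

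In this work we remove both restrictions. We first evaluate every term of (1) for all shift embeddings of the orbifold of [5], including discrete Wilson lines. We then apply the result to a three-generation vacuum in which ${\rm SU}(3)\times{\rm SU}(2)\times{\rm U}(1)_Y$ is a factor of the gauge group.

Let $\omega=e^{2\pi i/3}$, $\delta=1/(1-\omega)$ and $T^6=(\mathbb C/\mathbb Z[\omega])^3$, and let $t_i={\rm Im}\,T_i$ be the areas of the three tori in units of $4\pi^2\alpha'$. The space group $S$ consists of the maps

$$
z_i\to\omega^{r_i}z_i+\delta x_i\,,\qquad r=(j+k,\ j-k,\ j)\,,\qquad x_i\equiv k+(1-\omega)n_i \pmod 3\,, \tag{2}
$$

with $x_i\in\mathbb Z[\omega]$ and $j,k,n_i\in\mathbb Z_3$. Up to a change of coordinate in the third plane, this is the orbifold of [5]. An element with $k\neq0$ leaves one plane unrotated and translates along it, so it acts freely.

Under composition $j$ and $k$ add. Since $\omega^r\equiv1-r(1-\omega)$ modulo 3, the $n_i$ compose as $n_i+n_i'-r_ik'$. The combinations

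$$
\nu_1=n_1-n_3-k(k-1)\,,\qquad \nu_2=n_2-n_3+k(k-1)
$$

are therefore additive modulo 3. We embed $S$ in the gauge sector through the shifts

$$
V_g=jV+kW+\nu_1A_1+\nu_2A_2\,. \tag{3}
$$

The vectors $3V,3W,3A_1,3A_2$ belong to the ${\rm E}_8\times{\rm E}_8$ lattice $\Gamma_{16}$. Modular invariance [6] is ensured if their norms and mutual scalar products vanish modulo 6, except for $(3W)^2\equiv2$ (mod 6). Every element of $S$ then satisfies level matching.

The free action permutes the 27 fixed points $z_i=\delta n_i$ in triples. This leaves nine singular points, with local shifts $V_\nu=V+\nu_1A_1+\nu_2A_2$. Up to Wilson lines, the twists leaving the $i$-th plane unrotated carry the shifts $\pm W_i$, where

$$
(W_1,W_2,W_3)=(W-V,\ W+V,\ W)\,.
$$

We can now state the general result. Let $\chi$ be the non-trivial Dirichlet character modulo 3, let $L(s)$ be its $L$-function, and set $\sigma=\Gamma(\frac23)/\Gamma(\frac13)\simeq0.5055$. *For every embedding (3) and all $t_i>3\sqrt3$,*

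$$
\frac{16\pi^2}{g_a^2(\mu)}=\frac{16\pi^2}{g_s^2}-Y+b^{(0)}_a\log\frac{M_0^2}{\mu^2}+\sum_{i=1}^3\beta_{a,i}\log\frac{M_i^2}{\mu^2}+\sum_{i=1}^3O(e^{-2\pi t_i/3})\,, \tag{4}
$$

*where the four scales are independent of the embedding,*

$$
M_0^2=12\,\sigma^6M_s^2\,,\qquad M_i^2=\frac{9\sigma^3}{\pi t_i}\,M_s^2\,, \tag{5}
$$

*and the coefficients are*

$$
\begin{aligned}
\beta_{a,i}&=-\frac23\sum_{P\in\mathcal R}Q_a^2\cos(2\pi P\cdot W_i)\,,\qquad b_a^{(0)}=b_a-\sum_i\beta_{a,i}\,,\\
Y&=3\log3-4n_0\log2-\frac{L(2)}{4\pi}\sum_i\frac{N_i}{t_i}\,,\qquad N_i=18+\sum_{P\in\mathcal R}\cos(2\pi P\cdot W_i)\,.
\end{aligned} \tag{6}
$$

*Here $\mathcal R$ is the set of roots with $P\cdot A_1,P\cdot A_2\in\mathbb Z$, and $n_0$ is the number of singular points with $V_\nu\in\Gamma_{16}$.*

To derive (4), we write $\mathcal B_a$ as a sum over commuting pairs $(g,h)$ in $S$. Pairs without rotation have $\mathcal N=4$ supersymmetry and do not contribute. If $g$ and $h$ generate an element that rotates all three planes, both fix its unique fixed point and lie in the $\mathbb Z_3$ stabiliser of that point. These pairs form the $\mathcal N=1$ sector. Otherwise $g$ and $h$ leave a common plane unrotated, and belong to one of three $\mathcal N=2$ sectors.

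Only the amplitudes $(1,h)$ are needed explicitly. Let $h$ rotate by angles $2\pi v_i$. If one angle vanishes, the right-moving oscillators cancel. If none does, the Riemann identity leaves the complex conjugate of $\sum_i\theta_1'(v_i)/\theta_1(v_i)$, and for $v_i\equiv\frac13$ this sum is proportional to

$$
\vartheta(\tau)=1+6\sum_{N>0}\sum_{m|N}\chi(m)\,q^N\,,\qquad q=e^{2\pi i\tau}\,.
$$

The normalisation follows from the massless limit. The vector, fermions and scalars of an $\mathcal N=4$ multiplet, weighted with $h$, contribute to the beta function

$$
-\frac{11}3+\frac23\Big(1+\sum_i\cos2\pi v_i\Big)+\frac13\sum_i\cos2\pi v_i=-3+\sum_i\cos2\pi v_i\,.
$$

Including the factor $\frac19$ of the orbifold projector and adding $h^{-1}$, the overall coefficient is $-\frac23$ in each $\mathcal N=2$ sector and $-1$ in the $\mathcal N=1$ sector.

We cut off the fundamental domain at $\tau_2=R$, so that $\int_{\mathcal F}d^2\tau/\tau_2=\log R+1+\log(2/3\sqrt3)$. By (1), a sector whose integral behaves as $\beta(\log R+C)+C'$ at large $R$ contributes to $16\pi^2/g_a^2$ the amount

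$$
\beta\log\frac{M^2}{\mu^2}+C'\,,\qquad M^2=\frac{e^{C-\gamma}}{\pi}M_s^2\,. \tag{7}
$$

We shall also use $L(0)=\frac13$ and Lerch's formula, which here reads $e^{-3L'(0)}=3\sigma^3$.

Consider first the $i$-th $\mathcal N=2$ sector, and write $t=t_i$. Each pair preserves one of nine complex lines parallel to the $i$-th plane. The elements of $S$ that translate such a line form a lattice $\delta\,\mathbb Z[\omega]$. A pair is thus given by two vectors $n,m$ of this lattice, not both in $\mathbb Z[\omega]$, and its contribution to $\mathcal B_a$ is

$$
\frac t{\tau_2}\,e^{-\mathcal S}\,F_{n,m}(\tau)\,,\qquad \mathcal S=\frac{2\pi t}{\sqrt3\,\tau_2}\left(|m-n\tau_1|^2+|n|^2\tau_2^2\right). \tag{8}
$$

Up to phases there are finitely many functions $F_{n,m}$. They are permuted by ${\rm SL}(2;\mathbb Z)$ and grow at most like $q^{-1}$. Hence $|F_{n,m}|\le{\rm const}\cdot e^{2\pi y(\tau)}$, where $y(\tau)$ is the largest imaginary part in the modular orbit of $\tau$. We unfold the integral orbit by orbit, as in [3].

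Suppose that $n$ and $m$ span a sublattice of finite index $K$, with modulus $\tau_*$. Then $\mathcal S=\frac{2\pi}3Kt\cosh d$, where $d$ is the hyperbolic distance from $\tau$ to $\tau_*$. The number $y(\tau_*)$ is the area of the sublattice divided by its shortest squared length, so $y(\tau_*)\le\sqrt3K/2$. It follows that

$$
y(\tau)\le e^dy(\tau_*)\le\sqrt3\,K\cosh d\,.
$$

There are at most $K^2$ sublattices of index $K$. The bases of each unfold to a fixed number of copies of the upper half-plane, on which $\int e^{-x\cosh d}\,d^2\tau/\tau_2^2=2\pi e^{-x}/x$. Taking $x=2\pi K(t/3-\sqrt3)$ shows that these orbits converge absolutely for $t>3\sqrt3$ and sum to $O(e^{-2\pi t/3})$. The $B$-field and any discrete torsion enter only here.

The remaining pairs are modular images of $(0,m)$ and unfold to the strip. Since $|m|^2\ge\frac13$ and $y(\tau)\le1/\tau_2$ for $\tau_2\le1$, the same condition on $t$ gives convergence as $\tau_2\to0$.

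At fixed $m$, the label $(\nu_1,\nu_2)$ takes each value once as we run over the nine lines. This projects onto $P\cdot A_{1,2}\in\mathbb Z$, independently of $m$, so the Wilson lines do not deform the Kaluza–Klein sum. The left-moving oscillators give $\eta^{-18}(\tau)\eta^{-2}(3\tau)=q^{-1}+18+\dots$, and the $\tau_1$ integral leaves

$$
\int_0^R\frac{d\tau_2}{\tau_2}\,Z(\tau_2)\left(\beta_{a,i}+\frac{N_i}{12\pi\tau_2}\right), \tag{9}
$$

with

$$
Z=\frac t{\tau_2}\sum_{m\in\delta+\mathbb Z[\omega]}e^{-2\pi t|m|^2/(\sqrt3\tau_2)}=\sum_{p\in\mathbb Z[\omega]}\epsilon(p)\,e^{-2\pi\tau_2|p|^2/(\sqrt3t)}\,.
$$

In the Poisson-resummed form, $\epsilon(p)=1$ if $1-\omega$ divides $p$, and $\epsilon(p)=-\frac12$ otherwise.

Using $\sum_{p\ne0}|p|^{-2s}=6\zeta(s)L(s)$, the Mellin transform of $Z-1$ is $\pi^{-s}\Gamma(s)\mathcal Z(s)$, where

$$
\mathcal Z(s)=3\left(\tfrac{\sqrt3}2t\right)^s(3^{1-s}-1)\,\zeta(s)L(s)\,,\qquad \mathcal Z(0)=-1\,,\qquad e^{\mathcal Z'(0)}=\frac{9\sigma^3}{\pi t}\,.
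$$

The first term of (9) is therefore $\beta_{a,i}(\log R+\mathcal Z'(0)+\gamma+\log\pi)$, and (7) gives the scale $M_i$ in (5). For the second term, the first form of $Z$ yields

$$
\int_0^\infty\frac{d\tau_2}{\tau_2^2}\,Z=\frac3{4\pi^2t}\sum_{m\in\delta+\mathbb Z[\omega]}\frac1{|m|^4}=\frac{3}{4\pi^2t}\,24\,\zeta(2)L(2)=\frac{3L(2)}t\,.
$$

This gives the moduli-dependent part of $Y$.

We turn to the $\mathcal N=1$ sector. The eight non-trivial pairs at a singular point form one modular orbit. The sector therefore partially unfolds to the fundamental domain $\mathcal F_3$ of $\Gamma_0(3)$, cut off at both cusps:

$$
-\frac19\sum_\nu\int_{\mathcal F_3}\frac{d^2\tau}{\tau_2}\,\bar\vartheta\,\varphi_\nu\,,\qquad
\varphi_\nu=\frac{\sum_{P\in\Gamma_{16}}\left(Q_a^2-\frac1{8\pi\tau_2}\right)e^{2\pi iP\cdot V_\nu}q^{P^2/2}}{\eta^{15}(\tau)\,\eta^3(3\tau)}\,. \tag{10}
$$

For a weight-one form $f$, define its expansion $\tilde f$ at the cusp $0$ by $f(-1/\tau)=-\frac{i\tau}{\sqrt3}\tilde f(\tau)$. Poisson summation gives

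$$
\tilde\varphi_\nu=-9\,\frac{\sum_{P\in\Gamma_{16}+V_\nu}\left(Q_a^2-\frac1{8\pi\tau_2}\right)q^{P^2/2}}{\eta^{15}(\tau)\,\eta^3(\tau/3)}\,. \tag{11}
$$

By level matching this is a series in $q^{1/3}$, so $\varphi_\nu$ has weight one and character $\chi$ under $\Gamma_0(3)$.

Let $\Phi_\nu$ be the form of weight $-1$ obtained by omitting the insertion from $\varphi_\nu$, and let $\mathcal D=q\partial_q+1/(4\pi\tau_2)$ be its modular derivative. The combination $f=\varphi_\nu+\frac12\mathcal D\Phi_\nu$ is holomorphic away from the cusps. We may replace $\varphi_\nu$ by $f$ in (10), because

$$
\frac{\bar\vartheta\,\mathcal D\Phi_\nu}{\tau_2}=\frac1{2\pi i}\,\partial_\tau\frac{\bar\vartheta\,\Phi_\nu}{\tau_2}
$$

integrates to boundary terms of order $1/R$.

Write $f_n$ and $\tilde f_n$ for the coefficients of $q^n$. The only polar coefficients are $f_{-1}$, $\tilde f_{-2/3}$ and $\tilde f_{-1/3}$. The first two come from $P=0$ and equal

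$$
f_{-1}=-\tfrac12\,,\qquad \tilde f_{-2/3}=\begin{cases}3&V_\nu\in\Gamma_{16}\,,\\0&\text{otherwise}\,.\end{cases} \tag{12}
$$

Only $\tilde f_{-1/3}$ depends on the charges, and we now show that it drops out.

We use Stokes' theorem with the derivative of a weight-one Eisenstein series, a method borrowed from the theory of Borcherds products at complex multiplication points [7]. Define

$$
E(\tau,s)=\frac{\lambda(s)}{2L(1+2s)}\sum_{(m,n)\ne0}\frac{\chi(n)\,\tau_2^s}{(3m\tau+n)|3m\tau+n|^{2s}}\,,\qquad
\lambda(s)=\Big(\frac3\pi\Big)^s\Gamma(1+s)\frac{L(1+2s)}{L(1)}\,.
$$

Poisson summation expresses the Fourier modes of $E$ and $\tilde E$ through

$$
\int_{-\infty}^{\infty}\frac{e^{-2\pi iux}\,dx}{(x+i)\,|x+i|^{2s}}\,.
$$

This integral equals $-i\sqrt\pi\,\Gamma(s+\frac12)/\Gamma(s+1)$ at $u=0$. It is asymptotic to $-2\pi i(\pi u)^se^{-2\pi u}/\Gamma(1+s)$ as $u\to+\infty$, and decays exponentially as $u\to-\infty$. We also need $L(1)=\pi/3\sqrt3$ and the invariance of $(3/\pi)^{s/2}\Gamma(\frac{s+1}2)L(s)$ under $s\to1-s$. The non-negative modes at large $\tau_2$ are then

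$$
\begin{aligned}
E&\simeq\lambda(s)\,\tau_2^s+6\sum_{N>0}\Big(\frac N3\Big)^s\sum_{m|N}\frac{\chi(N/m)}{m^{2s}}\,q^N\,,\\
\tilde E&\simeq\lambda(-s)\,\tau_2^{-s}+6\sum_{N>0}N^s\sum_{m|N}\frac{\chi(m)}{m^{2s}}\,q^{N/3}\,,
\end{aligned} \tag{13}
$$

with relative corrections $O(1/\tau_2)$ in each positive mode. The Fourier expansion continues $E$ to $s=0$, where $E=\vartheta$.

For real $s$, termwise differentiation gives $\partial_{\bar\tau}E=\frac{is}{2\tau_2}\bar E$. We apply Stokes' theorem to the invariant one-form $Ef\,d\tau$. The two cusps, of widths one and three, contribute the zero mode of $Ef-\tilde E\tilde f$ at $\tau_2=R$. Up to terms that vanish as $R\to\infty$, together with their $s$-derivatives,

$$
\begin{aligned}
s\int_{\mathcal F_3}\frac{d^2\tau}{\tau_2}\,\bar Ef={}&f_0\,\lambda(s)R^s-\tilde f_0\,\lambda(-s)R^{-s}+6\cdot3^{-s}f_{-1}\\
&-6\tilde f_{-1/3}-6\,(2^s-2^{-s})\,\tilde f_{-2/3}\,.
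\end{aligned} \tag{14}
$$

The coefficient of $\tilde f_{-1/3}$ is independent of $s$. Differentiating at $s=0$ therefore gives

$$
\int_{\mathcal F_3}\frac{d^2\tau}{\tau_2}\,\bar\vartheta f=(f_0+\tilde f_0)\big(\log R+\lambda'(0)\big)-6f_{-1}\log3-12\tilde f_{-2/3}\log2\,. \tag{15}
$$

The functional equation implies $\lambda'(0)=\gamma+\log\frac{4\pi}3-6L'(0)$, so (7) yields the scale $M_0$ in (5). Inserting (12) and (15) into (10) yields the constant part of $Y$. The coefficient of the logarithm is

$$
b_a^{(0)}=-\frac19\sum_\nu(f_0+\tilde f_0)\,. \tag{16}
$$

It equals $b_a-\sum_i\beta_{a,i}$, since the infrared logarithms of all sectors add up to $b_a$. This completes the derivation of (4).

The result can be checked against known cases. For the standard embedding of [5], eq. (6) gives $\beta_{a,i}=-20$ for ${\rm E}_8$ and $-8$ for ${\rm E}_6$, as found there. The constants left open in that work are

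$$
d_8=-30\,\Delta_0-3\log3\,,\qquad d_6=24\,\Delta_0-3\log3\,,\qquad \Delta_0=\log\frac{48\pi^2\sigma^6}{\alpha}\simeq0.068\,.
$$

Eq. (15) also applies to the ordinary $\mathbb Z_3$ orbifold with any discrete Wilson lines, where it shows that threshold differences are exactly $(b_a-b_b)\Delta_0$. For $b_a-b_b=162$ this gives $11.0$, in agreement with Kaplunovsky's numerical value of about 11. It explains the coincidences between models observed in [1,8], although we do not reproduce the slightly larger ratio $0.079$ reported numerically in [8] for one model with Wilson lines.

Suppose now that $V$, $A_1$ and $A_2$ leave an SU(5) unbroken, and that $W$ breaks it to the Standard Model. By (10), (11) and (16), $b_a^{(0)}$ is a quadratic form in $\xi_a$ invariant under the Weyl group of SU(5). It is therefore the same number $b^{(0)}$ for all three factors. *For $t_1=t_2=t_3=t$, the three couplings of every such vacuum meet at one point, up to exponentially small terms, with*

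$$
M_{\rm U}^2=\frac{9\sigma^3}{\pi t}M_s^2\,,\qquad
\frac{16\pi^2}{g_{\rm U}^2}=\frac{16\pi^2}{g_s^2}-Y+b^{(0)}\log\frac{4\pi\sigma^3t}{3}\,. \tag{17}
$$

No further condition on the charged spectrum is needed.

We now present a three-generation vacuum of this type. In the usual basis of ${\rm E}_8$, where the entries are all integers or all half-integers and have even sum, take

$$
\begin{aligned}
3V&=(1,1,-2,0,0,0,0,0)\,(1,1,-2,0,0,0,0,0)\,,\\
3W&=(0,0,-1,1,1,1,0,0)\,(1,1,-1,-1,0,0,0,0)\,,\\
3A_1&=(1,1,1,1,1,1,1,1)\,(0,0,0,2,0,0,0,0)\,,\\
3A_2&=(0,0,0,0,0,0,0,0)\,(0,0,0,0,0,1,1,-2)\,.
\end{aligned} \tag{18}
$$

The norms are $12,8,12,6$, and the only non-zero mutual product is $3V\cdot3W=6$. The embedding is thus modular invariant, and it has $n_0=0$.

Below, $e_1,\dots,e_8$ are unit vectors, with indices $A,B\in\{1,2,3\}$ and $I,J\in\{4,\dots,8\}$, and exponents denote repeated entries. The SU(5) has roots $e_I-e_J$ in the first ${\rm E}_8$, and its $\mathbf 5$ has weights $-e_I$. Hypercharge is the scalar product with $(0,0,0,\frac13,\frac13,\frac13,-\frac12,-\frac12)$. This vector has norm $\frac56$, which is the standard normalisation $k_Y=\frac53$.

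In the first ${\rm E}_8$, the set $\mathcal R$ consists of the 126 roots of ${\rm E}_7$, namely those whose entries sum to zero. Among them, $P\cdot V\in\mathbb Z$ selects the roots of ${\rm SU}(3)\times{\rm SU}(6)$. These are $e_A-e_B$, $e_I-e_J$ and $\pm[(\frac12^3,-\frac12^5)+e_I]$. The shift $W$ removes all the spinorial ones, and splits the indices into $\{1,2\},\{3\},\{4,5,6\},\{7,8\}$.

In the second ${\rm E}_8$, the set $\mathcal R$ consists of the SO(8) roots on the indices $1,2,3,5$ and the SU(3) roots on $6,7,8$. The shifts $V$ and $W$ retain this SU(3) and $\pm(e_1-e_2)$. The gauge group is therefore

$$
{\rm SU}(3)_c\times{\rm SU}(2)_L\times{\rm U}(1)_Y\times\big[{\rm SU}(2)\times{\rm U}(1)^3\big]\times\big[{\rm SU}(3)\times{\rm SU}(2)\times{\rm U}(1)^5\big]'\,. \tag{19}
$$

Untwisted matter comes from the roots in $\mathcal R$ with $P\cdot V\equiv\frac13$ (mod 1). Each appears exactly once, in the plane $i$ for which $P\cdot W_i\in\mathbb Z$. In the first ${\rm E}_8$ these roots are

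$$
e_A-e_I\,,\qquad \left(-\tfrac12^3,\tfrac12^5\right)+e_A-e_I-e_J\quad(I\ne J)\,, \tag{20}
$$

and they form $3\times(\mathbf 5+\mathbf{10})$. The second ${\rm E}_8$ gives nine Standard Model singlets, $e_A\pm e_5$ and $-e_A-e_B$.

Strings with a non-zero translation $m$ along an unrotated plane are massive. A massless one would need $p_R=0$, which forces $\frac12p_L^2\ge2t_i|m|^2/\sqrt3>2$, above the left-moving intercept.

At a singular point the centraliser of the twist is just its own $\mathbb Z_3$, so there is no projection beyond level matching. Massless states correspond to vectors $p=3P\in3V_\nu+3\Gamma_{16}$ with $p^2=12$, or with $p^2=6$ or $0$ if oscillators are excited. Two lattice vectors lie in the same coset exactly when their entries agree modulo 3, reading $-\frac12\equiv1$. The solutions can thus be listed by inspection.

For $\nu_1=0$, both halves of $p$ are non-zero and have norm divisible by 6, so both have norm 6. The first half is $(1,1,-2,0^5)$ or a permutation of its first three entries. For $\nu_2=0$ the second half takes the same three values. For $\nu_2=\pm1$ it is $(1^3,0,0,\nu_2^3)$ or one of the two lattice vectors of the form $-\frac12(1^3,\pm3,\pm3,\nu_2^3)$. Each of these three points carries nine Standard Model singlets.

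For $\nu_1=\pm1$, the norms of the two halves are 2 and 4 modulo 6. The first coset contains no root, so the norms must be 8 and 4. The first half takes nine values,

$$
\begin{aligned}
\nu_1=+1:&\quad \left(\tfrac12^3,-\tfrac12^5\right)+3e_I\,,\qquad \left(\tfrac12^3,-\tfrac12^5\right)-3e_A\,,\qquad(-1^3,1^5)\,,\\
\nu_1=-1:&\quad (0^3,-1^5)+3e_I\,,\qquad \left(\pm\tfrac32,\pm\tfrac32,\pm\tfrac32,\tfrac12^5\right),
\end{aligned} \tag{21}
$$

where the last vector has an odd number of minus signs. The second half is unique:

$$
(1^3,-\nu_1,0^4)\quad\text{for }\nu_2=0\,,\qquad -\tfrac12\,(1^3,-\nu_1,3\nu_1\nu_2,\nu_2^3)\quad\text{for }\nu_2=\pm1\,. \tag{22}
$$

Each of these six points carries one $\bar{\mathbf 5}$ and four singlets.

The complete massless matter charged under the Standard Model is thus

$$
3\times(\mathbf{10}+\bar{\mathbf 5})+3\times(\mathbf 5+\bar{\mathbf 5})\,. \tag{23}
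$$

It consists of three generations and three vector-like pairs, with no exotic electric charges. The beta function coefficients are $(b_3,b_2,b_1)=(0,3,9)$.

Moreover, every U(1) generator is traceless. The untwisted weights sum to zero in each ${\rm E}_8$. So do each of the triples at $\nu_1=0$, each line of (21), and the three vectors (22) at fixed $\nu_1$. The last cancellation is the reason for including $A_2$. There is consequently no anomalous U(1), and no one-loop Fayet–Iliopoulos term [9] displaces the vacuum from the orbifold point at which (4) holds.

It remains to compute $\beta_{a,i}$. The sum of $Q_a^2$ over the ${\rm E}_7$ roots is 18. The cosine in (6) equals 1 on the gauge roots and on the matter of the $i$-th plane and its conjugate, and equals $-\frac12$ on all other roots. Hence

$$
\beta_{a,i}=6-C_a-2\,\mathcal I_{a,i}\,,\qquad (C_3,C_2,C_1)=(3,2,0)\,,
$$

where $\mathcal I_{a,i}$ is the Dynkin index of the matter in that plane. We write $\mathbf 5=D+H$ and $\mathbf{10}=Q_L+u^c+e^c$, and evaluate $3P\cdot W$ on (20):

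| plane | $3P\cdot W$ mod 3 | matter | $(\mathcal I_3,\mathcal I_2,\mathcal I_1)$ | $(\beta_3,\beta_2,\beta_1)$ |
|---|---|---|---|---|
| 1 | 1 | $2Q_L+e^c+D$ | $(\frac52,3,1)$ | $(-2,-2,4)$ |
| 2 | 2 | $u^c+2e^c+2D+H$ | $(\frac32,\frac12,\frac{27}{10})$ | $(0,3,\frac35)$ |
| 3 | 0 | $Q_L+2u^c+2H$ | $(2,\frac52,\frac{23}{10})$ | $(-1,-1,\frac75)$ |

The last column sums to $(-3,0,6)$, so $b_a^{(0)}=3$ for all three factors. This agrees with the Weyl group argument and provides a check on the table.

By (4), $g_3$ and $g_2$ cross at $\mu=M_2$. The coupling $g_1$ joins them when $6\log(M_1/M_2)+\frac{12}5\log(M_3/M_2)=0$, that is, on the surface

$$
t_1^5\,t_3^2=t_2^7\,. \tag{24}
$$

On the isotropic line we impose $M_{\rm U}=M_{\rm GUT}$ and $g_{\rm U}^2=4\pi/25$, with $M_{\rm P}/M_{\rm GUT}=610$ as in [5]. Eq. (17) becomes

$$
t\simeq1369\,g_s^2\,,\qquad 100\pi\simeq\frac{16\pi^2}{g_s^2}-3\log3+3\log(0.541\,t)\,,
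$$

with the solution

$$
t\simeq7.2\times10^2\,,\qquad g_s^2\simeq0.53\,. \tag{25}
$$

Here the neglected $1/t$ term in $Y$ is below $0.2$, since $|N_i|\le498$, and the exponential corrections are of order $e^{-1500}$. The full one-loop correction to $1/g_{\rm U}^2$ is less than 5%. A fixed torus of the same size would instead give $\pi t/3\simeq750$ per unit of beta function, more than twice the tree-level term. The volume (25) exceeds the generic estimate $T_2\sim50$ of [5], which took the constant inside the logarithm to be of order one.

Two limitations should be stated. The first is that (19) and (23) are larger than the MSSM. The matter spectrum does not depend on $W$, so in every vacuum covered by (17) it fills complete SU(5) multiplets, and Higgs doublets come with colour triplets. We have not shown that singlet expectation values remove the extra states and gauge factors.

If they do, the unification can accommodate a range of triplet masses. Suppose that two $\mathbf 5+\bar{\mathbf 5}$ pairs decouple as complete multiplets, and the last triplet pair at a mass $m_D$. Adding these field-theory thresholds to (4), the resulting MSSM couplings extrapolate to a common value at $M_{\rm GUT}$ precisely when

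$$
M_2^3\,m_D=M_{\rm GUT}^4\,,\qquad M_1^5M_3^2=M_2\,M_{\rm GUT}^6\,.
$$

These conditions can be met with $t_i>3\sqrt3$ for $m_D$ down to about $10^{13}$ GeV.

The second limitation is shared with [5]. Perturbativity here means that the one-loop corrections to the four-dimensional couplings are small. The ten-dimensional coupling is large at these volumes [10], and we make no claim about higher loops.

The breaking of a unified group by a freely acting symmetry goes back to [11]. That it can tie unification to the compactification scale was argued for heterotic orbifolds in [12,13], and realised in a $\mathbb Z_2\times\mathbb Z_2$ Standard Model in [14], whose geometry has fixed tori. Computer searches that include roto-translations have produced many MSSM-like spectra [15], without their thresholds. The moduli-dependent thresholds with discrete Wilson lines were analysed in [16], while the moduli-independent ones were treated numerically in [1,8,17] and for particular orbifolds in [2]. Other routes to the GUT scale use continuous Wilson lines [18] or a conjectured form of the thresholds [19], and other resolutions of the decompactification problem appear in [20,21].

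We have obtained the complete one-loop couplings (4), including their constant and universal parts, for every shift embedding of the orbifold of [5]. They imply the unification formula (17) whenever SU(5) is broken by the free action alone and the three tori have equal size. To our knowledge, (18) is the first three-generation vacuum with a Standard Model gauge factor in which no gauge threshold grows linearly with any of the three volumes and unification at the GUT scale follows from the full one-loop string amplitude.
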